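\documentclass[reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SN}{\mathbb{S}^N}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\dv}{div}

\title[A short proof of rigidity on $\mathbb{S}^N$]{A short proof of rigidity for a $Q$-curvature-type problem on $\mathbb{S}^N$, $N\geq3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N\geq3$, $\alpha\geq\frac12$ and $\alpha\neq1$. We give a short, self-contained proof of the theorem of Gui, Hu, Li, Wei, Xie and Ye that the equation
$$\alpha P_Nu+(N-1)!\left(1-\frac{e^{Nu}}{\int_{\mathbb{S}^N}e^{Nu}\,dw}\right)=0\qquad\text{on }\mathbb{S}^N$$
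has only constant solutions. The new point is to measure the normalized density against its geometric mean. This sharpens the spectral gap estimate. In the delicate dimension $N=3$, the geometric mean is then controlled by one application of Jensen's inequality to a doubly stochastic kernel.
\end{abstract}
\maketitle

\section{Introduction and main results}

We write $dw$ for the rotation invariant probability measure on $\SN$. The subject of this note is the $Q$-curvature-type equation
\begin{equation}\label{eq:main}
\alpha P_Nu+(N-1)!\left(1-\frac{e^{Nu}}{\int_{\SN}e^{Nu}\,dw}\right)=0\qquad\text{on }\SN,
\end{equation}
with a parameter $\alpha>0$. Here $P_N$ is the conformally covariant operator of order $N$ on the round sphere. It annihilates constants and is diagonal on the spaces $\mathcal H_k$ of spherical harmonics of degree $k$:
\begin{equation}\label{eq:spectrum}
P_N|_{\mathcal H_k}=p_k\,\mathrm{Id},\qquad p_k=k(k+1)\cdots(k+N-1),\qquad k\geq1.
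\end{equation}
For even $N$ this is the critical GJMS operator \cite{GJMS}, known as the Paneitz operator \cite{Paneitz} if $N=4$. For odd $N$ it is nonlocal. The parity of $N$ will play no role.

The solutions of \eqref{eq:main} are the critical points of
\[
J_{\alpha,N}(u)=\frac\alpha2\int_{\SN}uP_Nu\,dw+(N-1)!\int_{\SN}u\,dw-\frac{(N-1)!}{N}\log\int_{\SN}e^{Nu}\,dw .
\]
Beckner \cite{Beckner} proved that $J_{1,N}\geq0$ on $H^{N/2}(\SN)$. Chang and Yang \cite{CY95} showed that, for $\alpha>\frac12$, the functional remains bounded below on the set of functions with $\int_{\SN}\xi e^{Nu}\,dw=0$. The generalized Chang--Yang conjecture asserts that its infimum on this set is zero. By the Kazdan--Warner identity the Lagrange multipliers of the constraint vanish for $\alpha<1$ (see \cite{CY95,WX}), so the conjecture leads to the classification problem for \eqref{eq:main}.

On $\mathbb S^2$, axially symmetric solutions were studied by Feldman, Froese, Ghoussoub and Gui \cite{FFGG}, and Gui and Wei \cite{GW} reached the sharp threshold $\frac12$ in that class. Without symmetry, Ghoussoub and Lin \cite{GL} covered $\frac23\le\alpha<1$. Gui and Moradifam \cite{GM} obtained the whole range by means of the sphere covering inequality.

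In higher dimensions, rigidity was proved by Wei and Xu \cite{WX} for $\alpha$ slightly below $1$, and by Zhang \cite{Zhang} for $\alpha>1$. For the axially symmetric problem see \cite{GHX,GLWYaxial} and the references there. Gui, Li, Wei and Ye \cite{GLWY} settled the conjecture for all $N\geq3$ by classifying the stable constrained critical points. The stability assumption was then removed by Gui, Hu, Li, Wei, Xie and Ye \cite{GHLWXY}. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{GHLWXY}}]\label{thm:main}
Suppose that $N\geq3$, $\alpha\geq\frac12$ and $\alpha\neq1$. If $u\in H^{N/2}(\SN)$ solves \eqref{eq:main} weakly, then $u$ is constant.
\end{theorem}

\begin{remark}
Beckner's inequality, applied to multiples of $u$, gives $e^{Nu}\in L^p(\SN)$ for all $p<\infty$. Apart from this fact, we use only classical formulas for spherical harmonics and the Gamma function, which can be found in \cite{AAR}.
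\end{remark}

\begin{remark}
The value $\alpha=1$ is a true exception, because of the solutions $-\log(1-a\cdot\xi)$, $|a|<1$.
\end{remark}

Write the density $g=e^{Nu}/\int_{\SN}e^{Nu}\,dw$ as $g=\rho e^V$, where $V$ has mean zero and $\rho\le1$ is the geometric mean of $g$. Let $m$ be the largest eigenvalue of the matrix of second moments of $g$. The proof consists of three estimates:
\begin{enumerate}
\item[(a)] $m\leq\frac1{N-1}$ and $V\leq H:=\frac{2N}{N-1}\cdot\frac{m}{1-m}$;
\item[(b)] $\frac{N+1}2\leq\rho\,\frac{e^H-1}{H}$, unless $u$ is constant;
\item[(c)] $\rho^2\leq(1-2m)(3-4m)$ if $N=3$.
\end{enumerate}
For a non-constant solution, (a) and (b) are already incompatible when $N\geq4$. When $N=3$, they are incompatible with (c).

The framework is taken from \cite{GHLWXY}: the integral identity of Lemma \ref{lem:chord}, the recursion for moments in maximizing directions behind (a), and the use of the spectral gap at degree two. The bound on $m$ and the Cauchy--Schwarz argument behind it originate in \cite{GLWY}. All of these are reproved below. The bound on $m$ needs no separate argument, since it is the first step of the recursion.

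The new ingredients are the factor $\rho$ in (b), the estimate (c), and the rational form of $H$. They replace the part of \cite{GHLWXY} that is needed for $N=3$. That part consists of an eigenvalue inequality for the measure $(g-\min g)\,dw$, a bound for $\min g$ deduced from it, a refinement of the moment comparison, a lower bound for the potential, a second upper bound for $\max g$, and separate numerical estimates for $m\le\frac13$ and $m>\frac13$. None of these steps occurs here.

Section \ref{sec:identities} contains the integral identities and the proof of (c). The estimates (a) and (b) are proved in Section \ref{sec:max}, and Theorem \ref{thm:main} in Section \ref{sec:proof}.

\section{Integral identities and the largest eigenvalue of \texorpdfstring{$M$}{M}}\label{sec:identities}

From now on $N$, $\alpha$ and $u$ are as in Theorem \ref{thm:main}. Integrals with no domain indicated are taken over $\SN$ or $\SN\times\SN$. Put
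\[
g=\frac{e^{Nu}}{\int e^{Nu}\,dw},\qquad d\mu=g\,dw,\qquad
\rho=\exp\int\log g\,dw,\qquad V=\log\frac g\rho .
\]
Then $\int V\,dw=0$, Jensen's inequality gives $0<\rho\leq1$, and \eqref{eq:main} becomes
\begin{equation}\label{eq:V}
\alpha P_NV=N!\,(g-1),\qquad g=\rho e^V.
\end{equation}
The matrix $M=\int\xi\xi^{\mathsf T}\,d\mu$ is positive definite with trace one. Its largest eigenvalue $m$ therefore satisfies $\frac1{N+1}\leq m<1$, and
\[
c:=N\,\frac{1-m}{1+m}\in(0,N).
\]

For $r>0$, let $\nu_r$ be the probability measure on $(-1,1)$ with density proportional to $(1-t^2)^{r/2-1}$. Thus $\nu_N$ is the distribution of a coordinate function under $dw$. With $(a)_j=a(a+1)\cdots(a+j-1)$, the beta integral gives
\begin{equation}\label{eq:beta}
\int_{-1}^1\Big(\frac{1+t}2\Big)^jd\nu_r=\frac{(r/2)_j}{(r)_j}.
\end{equation}
We also set
\[
\B(r)=-\int_{-1}^1\log(1-t)\,d\nu_r(t),\qquad T(\xi)=-\int\log(1-\xi\cdot\eta)\,d\mu(\eta).
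\]
We begin with the classical Green representation (compare \cite[Lemma 3.2]{GLWY}).

\begin{lemma}\label{lem:green}
The function $V$ is of class $C^1$, and
\begin{equation}\label{eq:green}
V=\frac N\alpha\big(T-\B(N)\big),\qquad
\nabla V(\xi)=\frac N\alpha\int\frac{\eta-(\xi\cdot\eta)\xi}{1-\xi\cdot\eta}\,d\mu(\eta).
\end{equation}
\end{lemma}

\begin{proof}
Let $K(t)=-\log(1-t)$ and $k\geq1$. By the Funk--Hecke formula, Rodrigues' formula and $k$ integrations by parts, the kernel $K(\xi\cdot\eta)$ acts on $\mathcal H_k$ as multiplication by
\[
\frac1{2^k(N/2)_k}\int_{-1}^1K^{(k)}(t)(1-t^2)^k\,d\nu_N
=\frac{(k-1)!}{(N/2)_k}\int_{-1}^1\Big(\frac{1+t}2\Big)^kd\nu_N=\frac{(N-1)!}{p_k}.
\]
On constants it acts as multiplication by $\B(N)$. Since $g\in L^2$, the first formula now follows from \eqref{eq:spectrum} and \eqref{eq:V}. The gradient of $K(\xi\cdot\eta)$ in $\xi$ is bounded by $2/|\xi-\eta|$, which is square integrable in $\eta$ because $N\geq3$. Hence the smooth functions $-\int\log(1+\varepsilon-\xi\cdot\eta)\,d\mu(\eta)$ converge to $T$ in $C^1$ as $\varepsilon\downarrow0$, and the second formula follows.
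\end{proof}

Given $v\in\SN$ and $\varphi\in C^1([-1,1])$, we use the abbreviations $x=v\cdot\xi$, $y=v\cdot\eta$, $s=\xi\cdot\eta$ and
\[
A=\int x\varphi(x)\,d\mu,\qquad B=\int(1-x^2)\varphi'(x)\,d\mu,\qquad W=(x-y)\big(\varphi(x)-\varphi(y)\big).
\]
The next identity is \cite[Lemma 2.3]{GHLWXY}.

\begin{lemma}\label{lem:chord}
For all such $v$ and $\varphi$,
\begin{equation}\label{eq:chord}
\frac12\iint\frac W{1-s}\,d\mu\,d\mu=A-\frac\alpha N(NA-B).
\end{equation}
In particular, $\int\xi\,d\mu=0$.
\end{lemma}

\begin{proof}
We have $\nabla g=g\nabla V$ and $\dv(\varphi(x)\nabla x)=(1-x^2)\varphi'(x)-Nx\varphi(x)$. So the divergence theorem for the field $g\varphi(x)\nabla x$ and \eqref{eq:green} give
\[
\frac\alpha N(NA-B)=\frac\alpha N\int\varphi(x)\,\nabla x\cdot\nabla V\,d\mu
=\iint\varphi(x)\frac{y-sx}{1-s}\,d\mu\,d\mu
=A-\iint\varphi(x)\frac{x-y}{1-s}\,d\mu\,d\mu .
\]
The last integral converges absolutely, and symmetrizing it in $\xi$ and $\eta$ yields \eqref{eq:chord}. For $\varphi=1$ the identity reads $(1-\alpha)\int x\,d\mu=0$. As $\alpha\neq1$ and $v$ is arbitrary, $\int\xi\,d\mu=0$.
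\end{proof}

We apply \eqref{eq:chord} in directions $v$ adapted to $\varphi$, as in the proof of \cite[Proposition 3.2]{GHLWXY}.

\begin{lemma}\label{lem:direction}
Let $\Phi\in C^2([-1,1])$ be convex and let $\varphi=\Phi'$. Suppose that $v$ maximizes $\int\Phi(v\cdot\xi)\,d\mu$ over $\SN$. Then
\begin{equation}\label{eq:W}
\iint W\,d\mu\,d\mu=2A,\qquad \iint sW\,d\mu\,d\mu=-2(v\cdot Mv)A,
\end{equation}
and $B\geq cA$.
\end{lemma}

\begin{proof}
By maximality, the vector $\int\varphi(x)\xi\,d\mu$ is parallel to $v$, so it equals $Av$. Expanding $W$ and using $\int\xi\,d\mu=0$, we obtain the first formula in \eqref{eq:W}, and also
\[
\iint sW\,d\mu\,d\mu=-2\int\varphi(x)\xi\,d\mu(\xi)\cdot\int y\eta\,d\mu(\eta)=-2A\,v\cdot Mv .
\]
Since $\varphi$ is nondecreasing, $W\geq0$, and hence $A\geq0$. The convex function $\frac1{1-s}$ lies above its tangent line $\frac{1+2m+s}{(1+m)^2}$ at $s=-m$. Together with $v\cdot Mv\leq m$, this gives
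\[
A-\frac\alpha N(NA-B)\geq\frac{1+2m-v\cdot Mv}{(1+m)^2}\,A\geq\frac A{1+m}.
\]
Because $\alpha\geq\frac12$, it follows that $NA-B\leq\frac{2Nm}{1+m}A$, that is, $B\geq cA$.
\end{proof}

The following estimate is the key to dimension three. It takes over the role of the bound for $\min g$ in \cite[Proposition 2.4 and Lemma 2.5]{GHLWXY}. Its source is the error in the tangent line approximation of $\frac1{1-s}$ at $s=-\frac12$, which on $\mathbb S^3$ produces a kernel with constant marginals.

\begin{proposition}\label{prop:rho}
If $N=3$, then $\rho^2\leq(1-2m)(3-4m)$.
\end{proposition}

\begin{proof}
Let $v$ be a unit eigenvector of $M$ for the eigenvalue $m$, and consider the nonnegative symmetric kernel
\[
F(\xi,\eta)=\frac{(x-y)^2(1+2s)^2}{1-s}=9\,\frac{(x-y)^2}{1-s}-4(2+s)(x-y)^2 .
\]
Fix $\xi$ and write $\eta=s\xi+\sqrt{1-s^2}\,\omega$, with $\omega$ in the unit sphere of the three-dimensional space $\xi^\perp$. Then $x-y=(1-s)x-\sqrt{1-s^2}\,v\cdot\omega$, so the average of $\frac{(x-y)^2}{1-s}$ over $\omega$ is $(1-s)x^2+\frac13(1+s)(1-x^2)$. The measure $\nu_3$ is even and has second moment $\frac14$. Therefore
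\[
\int F(\xi,\eta)\,dw(\eta)
=x^2\int_{-1}^1(1+3s-4s^3)\,d\nu_3+\frac{1-x^2}3\int_{-1}^1(1+5s+8s^2+4s^3)\,d\nu_3=1 .
\]
Thus $F\,dw\,dw$ is a probability measure whose two marginals equal $dw$. Since $V$ has mean zero, Jensen's inequality gives
\[
\iint F\,d\mu\,d\mu=\rho^2\iint e^{V(\xi)+V(\eta)}F\,dw\,dw\geq\rho^2 .
\]

On the other hand, Lemmas \ref{lem:chord} and \ref{lem:direction} apply with $\varphi(x)=x$, for which $A=m$, $B=1-m$ and $W=(x-y)^2$. Using $m\geq\frac14$ and $\alpha\geq\frac12$, we find
\[
\iint F\,d\mu\,d\mu=18m-6\alpha(4m-1)-4(4m-2m^2)\leq3-10m+8m^2=(1-2m)(3-4m).\qedhere
\]
\end{proof}

\section{Estimates at a maximum point}\label{sec:max}

\subsection{A lower bound for \texorpdfstring{$\max V$}{max V}}
The next lemma improves \cite[Lemma 3.1]{GHLWXY} by keeping track of $\rho$.

\begin{lemma}\label{lem:gap}
If $u$ is non-constant and $V\leq H$ for some $H>0$, then
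\begin{equation}\label{eq:gap}
\frac{N+1}2\leq\rho\,\frac{e^H-1}H .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:chord}, $g$ has no component in $\mathcal H_1$. Hence \eqref{eq:V} shows that $V=\sum_{k\geq2}V_k$ with $V_k\in\mathcal H_k$, and
\[
\int V(g-1)\,dw=\frac\alpha{N!}\sum_{k\geq2}p_k\|V_k\|_2^2\geq\frac{N+1}2\int V^2\,dw .
\]
The function $\frac{e^t-1}t=\int_0^1e^{\theta t}\,d\theta$ is increasing on $\mathbb R$. As $\int V\,dw=0$, we get
\[
\int V(g-1)\,dw=\rho\int V(e^V-1)\,dw\leq\rho\,\frac{e^H-1}H\int V^2\,dw .
\]
Since $V\not\equiv0$, the two inequalities imply \eqref{eq:gap}.
\end{proof}

\subsection{An upper bound for \texorpdfstring{$\max V$}{max V}}
Let $\psi=\Gamma'/\Gamma$. Differentiating the beta integral and applying the duplication formula, we have
\begin{equation}\label{eq:B}
\B(r)=\psi(r)-\psi\big(\tfrac r2\big)-\log2
=\tfrac12\Big(\psi\big(\tfrac{r+1}2\big)-\psi\big(\tfrac r2\big)\Big)
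=\int_0^1\frac{t^{r-1}}{1+t}\,dt .
\end{equation}

\begin{proposition}\label{prop:upper}
We have
\[
m\leq\frac1{N-1}\qquad\text{and}\qquad V\leq\frac{2N}{N-1}\cdot\frac m{1-m}\quad\text{on }\SN.
\]
\end{proposition}

\begin{proof}
Put $\tau=\frac{1+x}2$, $b_j(v)=\int\tau^j\,d\mu$ and $b_j^*=\max_{\SN}b_j$. Since $\int\xi\,d\mu=0$, we have $b_1^*=\frac12$ and $b_2^*=\frac{1+m}4$. For $j\geq1$, apply Lemma \ref{lem:direction} with $\varphi=\tau^j$ at a maximum point $v$ of $b_{j+1}$. Then
\[
A=2b_{j+1}^*-b_j(v),\qquad B=2j\big(b_j(v)-b_{j+1}^*\big),
\]
and the inequality $B\geq cA$ yields
\begin{equation}\label{eq:recursion}
b_{j+1}^*\leq\frac{j+c/2}{j+c}\,b_j^* .
\end{equation}

For $j=1$ this says that $m\leq\frac1{1+c}$. Consequently $c=N\frac{1-m}{1+m}\geq\frac{Nc}{c+2}$. Hence $c\geq N-2$ and $m\leq\frac1{N-1}$.

Iterating \eqref{eq:recursion} gives $b_j^*\leq(c/2)_j/(c)_j$ for all $j\geq1$. The series $-\log(1-x)=-\log2+\sum_{j\geq1}\tau^j/j$, monotone convergence and \eqref{eq:beta} now show that
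\[
T(v)\leq-\log2+\sum_{j\geq1}\frac{(c/2)_j}{j\,(c)_j}=\B(c)\qquad\text{for every }v\in\SN.
\]

Integration by parts in \eqref{eq:B} gives $r\B(r)=\frac12+\int_0^1t^r(1+t)^{-2}\,dt$. Thus $h(r)=r\big(\B(r)-\B(N)\big)$ is convex. Moreover, $h(N)=0$ and $h(N-2)=(N-2)\int_0^1t^{N-3}(1-t)\,dt=\frac1{N-1}$. As $N-2\leq c<N$, convexity gives
\[
\B(c)-\B(N)=\frac{h(c)}c\leq\frac{N-c}{2(N-1)c}=\frac1{N-1}\cdot\frac m{1-m}.
\]
The bound for $V$ follows from \eqref{eq:green} and $\alpha\geq\frac12$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that $u$ is non-constant. By Proposition \ref{prop:upper}, inequality \eqref{eq:gap} holds with
\[
H=\frac{2N}{N-1}\cdot\frac m{1-m}\leq\frac{2N}{(N-1)(N-2)} .
\]

If $N\geq4$, then $H\leq\frac43$. Since $\rho\leq1$ and $e^{4/3}<4$, the right side of \eqref{eq:gap} is less than $\frac94$, while the left side is at least $\frac52$. This is impossible.

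If $N=3$, then $H\leq3$ and $m=\frac H{3+H}\leq\frac12$. Proposition \ref{prop:rho} and the arithmetic--geometric mean inequality give
\[
\rho\leq\sqrt{(2-4m)\big(\tfrac32-2m\big)}\leq\frac{7-12m}4=\frac{21-5H}{4(3+H)} .
\]
We expand the exponential, discard the negative terms, and use $0<H\leq3$:
\[
(21-5H)\frac{e^H-1}H=21+\sum_{n\geq1}\frac{16-5n}{(n+1)!}H^n
\leq21+\frac{11}2H+H^2+\frac{H^3}{24}<21+9H\leq8(3+H).
\]
Hence $\rho\,\frac{e^H-1}H<2$, which again contradicts \eqref{eq:gap}. Therefore $u$ is constant.
\end{proof}

\end{document}
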